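\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kk}{\mathbf k}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sO}{\mathscr O}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Lie}{Lie}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{q}[thm]{Question}
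\numberwithin{equation}{section}

\title{Differential forms on log canonical foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We generalise the extension theorem of Greb, Kebekus, Kov\'acs and Peternell from pairs to foliations. On a log canonical foliation of any rank and dimension, differential forms along the leaves extend, with at most logarithmic poles, to every log resolution of the foliation. The leaves may be transcendental, and the ambient variety is only assumed normal. For algebraically integrable foliations we prove extension to every birational model, with poles only over the non-klt locus.
\end{abstract}

\maketitle

\part{INTRODUCTION}

\section{Introduction}

If $(X,D)$ is a log canonical pair, then logarithmic forms on its snc locus pull back to logarithmic forms on a log resolution, \cite[Thm.~1.5]{GKKP}. The minimal model theory of foliations defines log canonical singularities in the same way, with $K_X$ replaced by the canonical divisor $K_\sF$ of a foliation $\sF\subseteq T_X$. The natural forms are then the \emph{leafwise} ones, the sections of $\Omega^{[p]}_\sF:=(\bigwedge^p\sF)^*$.

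\subsubsection*{A simple case}
Let $\sF$ have rank $r$, and let $K_\sF$ be Cartier. By definition, $\sF$ is log canonical exactly when leafwise $r$-forms acquire at most logarithmic poles on birational models, and none along invariant divisors. The definition says nothing about lower degrees. Extension theorems for $X$ do not apply directly: $X$ can be arbitrarily singular, and a leafwise form need not be the restriction of a form on $X$.

\begin{q}
Do leafwise forms of every degree on a log canonical foliation extend with logarithmic poles?
\end{q}

\subsection{Main results}

The terminology is fixed in Section~\ref{sec:not}. Our main result makes no assumption on the leaves.

\begin{thm}[Extension theorem for lc foliations]\label{thm:main}
Let $X$ be a normal complex quasi-projective variety and $(\sF,D)$ a log canonical foliated pair on $X$, with $D$ reduced. If $\pi:(Y,E)\to X$ is a log resolution of $(\sF,D)$, then
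$$\pi_*\Omega^{[p]}_{\sF_Y}(\log E)$$
is reflexive for all $p$. More precisely, every local section of $\Omega^{[p]}_\sF(\log D)$ is logarithmic along every prime divisor over $X$.
\end{thm}

When the leaves are algebraic, we can allow fractional boundaries and arbitrary models, and we can locate the poles.

\begin{thm}[Extension theorem for algebraically integrable foliations]\label{thm:alg}
Let $(\sF,D)$ be a log canonical foliated pair on a normal complex variety $X$, with $\sF$ algebraically integrable. Let $\pi:Y\to X$ be any proper birational morphism with $Y$ normal. Let $\widetilde D$ be the sum of the strict transform of $\lfloor D\rfloor$ and of the non-invariant exceptional divisors that map into the non-klt locus. Then
$$\pi_*\Omega^{[p]}_{\sF_Y}(\log\widetilde D)=\Omega^{[p]}_\sF(\log\lfloor D\rfloor)\quad\text{for all }p.$$
\end{thm}

\begin{rem}
The case $\sF=T_X$ of Theorem~\ref{thm:alg} is \cite[Thm.~1.5]{GKKP}.
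\end{rem}

\begin{rem}[What is not proved]
One would like Theorem~\ref{thm:alg} to hold verbatim for all foliations. Theorem~\ref{thm:main} falls short of this in two ways. First, it needs one log resolution of the foliation to exist. We do not construct one, and we know of no general existence theorem in the literature in dimension greater than three. Second, it assumes $D$ reduced and, like \cite[Thm.~16.1]{GKKP}, allows logarithmic poles along all non-invariant exceptional divisors.
\end{rem}

\subsection{Previous results}

For $\sF=T_X$, the results of \cite{GKK,GKKP} were sharpened for $1$-forms by Graf and Kov\'acs \cite{GK}. Kebekus and Schnell \cite{KS} found a criterion for the extension of an individual form and settled the case of rational singularities. Park \cite{Park} treated Du~Bois singularities. We are not aware of an earlier extension theorem for leafwise forms of intermediate degree. For the minimal model theory of foliations see \cite{CS,CHLX}. Locally free lc foliations, which appear in Lemma~\ref{lem:free}, are studied in \cite{LF}.

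Theorem~\ref{thm:alg} is a short consequence of the criterion of \cite{KS}, but the deduction needs first integrals. Theorem~\ref{thm:main} requires a different argument, whose main input is the positivity theory of Campana and P\u aun \cite{CP}. Section~\ref{ssec:psef} follows the pattern of \cite{CP} and of Ou's proof of generic nefness \cite{Ou}. We also borrow the K\"ahler seminorm \cite{Tem}, approximation by monomial valuations \cite{JM}, weak peak points \cite{BdL}, and Wronskians along a foliation, cf.~\cite{Per}.

\subsection{Outline of the paper}

After preliminaries and examples, Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}. Section~\ref{sec:red} shows that a counterexample to Theorem~\ref{thm:main} produces a divisor at which a certain inequality between discrepancies is an equality. Section~\ref{sec:max} rules this out by studying the graded ring of that divisor, which need not be finitely generated.

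\section{Notation, conventions and standard facts}\label{sec:not}

We work over $\C$ and follow \cite{KM} for pairs.

\subsection{Foliated pairs}

A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\sF\subseteq T_X$ closed under the Lie bracket. For a reduced divisor $B$ put
$$\sF(-\log B):=\sF\cap T_X(-\log B),\qquad \Omega^{[p]}_\sF(\log B):=\bigl(\textstyle\bigwedge^p\sF(-\log B)\bigr)^*.$$
Invariant components of $B$ have no effect on these sheaves. A \emph{foliated pair} $(\sF,D)$ has $D\ge0$ and $K_\sF+D$ $\Q$-Cartier. For a prime divisor $G$ over $X$, with valuation $v_G$, the log discrepancy is $A_{\sF,D}(v_G):=a(G,\sF,D)+\epsilon(G)$. Here $\epsilon(G)=0$ if $G$ is invariant, and $\epsilon(G)=1$ otherwise. The pair is \emph{lc} if $A_{\sF,D}(v_G)\ge0$ for all $G$, exceptional or not. Its \emph{non-klt locus} is the closure of the union of the centres of the non-invariant $G$ with $A_{\sF,D}(v_G)=0$. For $\sF=T_X$ we write $A_{X,D}$.

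\begin{defn}[Log resolution]\label{def:res}
Let $D$ be reduced. A \emph{log resolution} of $(\sF,D)$ is a projective birational morphism $\pi:Y\to X$, with a reduced divisor $E$ containing the exceptional divisors and the strict transform of $D$, such that:
\begin{enumerate}
\item $Y$ is $\Q$-factorial and klt, and $(Y,E)$ is lc;
\item $(\sF_Y,E^{\rm n})$ is lc, where $E^{\rm n}$ is the non-invariant part of $E$;
\item \'etale locally on $Y$, the sheaf $\sF_Y(-\log E)$ becomes locally free on a finite cover that is \'etale in codimension one.
\end{enumerate}
\end{defn}

The conditions hold if $(Y,E)$ is snc and $\sF_Y(-\log E)$ is a subbundle of $T_Y(-\log E)$. They are stated more generally to allow for the saddle-nodes and orbifold points in the reduction theorems of \cite{Cano,MP}.

\subsection{Logarithmic orders}

Let $K$ be a function field of dimension $n$. Valuations are real-valued and trivial on $\C$, unless stated otherwise. A \emph{$k$-vector} is a non-zero element $\vartheta\in\bigwedge^k\Der_\C K$. It is \emph{regular} on a normal variety if it has no poles in codimension one. Set
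$$A_\vartheta(v):=\sup_{f_1,\dots,f_k\in K^*}-v\bigl(\vartheta(d\log f_1,\dots,d\log f_k)\bigr).$$

Let $v$ be monomial on an snc model $(Y,B)$, for instance divisorial. Choose \emph{log coordinates} $x_1,\dots,x_n$ at its centre: equations of components of $B$, together with units, such that the $d\log x_i$ form a basis of $\Omega^1_Y(\log B)$. The derivations $x_i\partial_{x_i}$ do not decrease $v$. Hence the lattice $\Lambda_v:=\bigoplus\sO_v\,d\log x_i$ contains every $d\log f$, and the supremum is attained on a subset of the $x_i$.

For a rational form $\alpha$, let $v(\alpha)$ be its order with respect to $\Lambda_v$. For a leafwise form use the image of $\Lambda_v$. Thus $v_G(\sigma)\ge0$ means that $\sigma$ lies in $\Omega^{[p]}_\sF(\log G)$ at the generic point of $G$. A form is \emph{logarithmic over $X$} if this holds for all $G$ centred on $X$.

Let the $r$-vector $\theta$ span $\det\sF$ over $K$, and let $\eta$ span the determinant of the conormal space. Linear algebra over $\sO_v$ gives
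\begin{equation}\label{eq:basic}
v(\sigma)=A_\theta(v)-A_{\sigma\ip\theta}(v),\qquad v(\sigma\wedge\eta)=v(\sigma)+v(\eta).
\end{equation}
Moreover $v(d\alpha)\ge v(\alpha)$, and all these numbers are unchanged under finite extensions of $(K,v)$. If $\theta$ generates $\det\sF(-\log D)$, then $A_\theta=A_{\sF,D^{\rm n}}$.

\begin{lem}[Approximation]\label{lem:approx}
Let $u$ be a non-trivial valuation with $A_\tau(u)<\infty$ for an $n$-vector $\tau$. Fix $\eps>0$, a projective model, and finitely many functions $g\in K^*$ and polyvectors $\vartheta$. There is a divisorial valuation $u'$, whose centre on the model contains that of $u$, such that
$$|u'(g)-u(g)|\le\eps\quad\text{and}\quad A_\vartheta(u')\le A_\vartheta(u)+\eps.$$
If $K=K'(e)$ is graded by the degree in $e$ and all data are homogeneous, then $u'$ can be chosen homogeneous.
\end{lem}
\begin{proof}
Choose $f_1,\dots,f_n$ with $-u(\tau(d\log f))\ge A_\tau(u)-\eps/2$. Take a higher snc model $(Y,B)$ such that $B$ supports the divisors of $\tau$, of the $g$, of $\tau(d\log f)$ and of all non-zero $\vartheta(d\log f_I)$. Let $u'$ be the monomial valuation that agrees with $u$ on the components of $B$. It agrees with $u$ on the listed functions, and $A_\tau(u')=-u(\tau(d\log x))\le A_\tau(u)$. So the $d\log f_i$ span a sublattice of $\Lambda_{u'}$ whose determinant has value at most $\eps/2$. By Cramer's rule,
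$$A_\vartheta(u')\le\max_I\bigl(-u(\vartheta(d\log f_I))\bigr)+\eps/2\le A_\vartheta(u)+\eps/2.$$
Now perturb the positive weights of $u'$ to rational numbers.

In the graded case, write $f=\sum f_{(j)}$ in homogeneous parts. The identity $d\log f=\sum(f_{(j)}/f)\,d\log f_{(j)}$ shows that homogeneous functions compute $A_\vartheta(u)$. We can therefore take the $f_i$ homogeneous and $(Y,B)$ equivariant.
\end{proof}

\subsection{The criterion of Kebekus and Schnell}

Let $X'$ be a reduced complex space of pure dimension $n$ and $\alpha$ a $p$-form on $X'_{\rm reg}$. By \cite[Thms.~1.1 and 1.2]{KS}, $\alpha$ extends to a log resolution if the $n$-forms $\alpha\wedge\beta$ and $d\alpha\wedge\gamma$ do, for all local K\"ahler forms $\beta,\gamma$. This holds both for holomorphic extension and for extension with logarithmic poles over $X'_{\rm sing}$. We use it in the following form.

\begin{lem}\label{lem:KS}
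Let $R\subset K$ be a finitely generated subalgebra of dimension $n$ and $\alpha\in\Omega^p_K$. Suppose that the $n$-forms
$$\alpha\wedge df_1\wedge\dots\wedge df_{n-p}\quad\text{and}\quad d\alpha\wedge df_2\wedge\dots\wedge df_{n-p}\qquad(f_i\in R)$$
are logarithmic along all divisors of $K$ centred on $\Spec R$. Then so is $\alpha$. The same holds with ``without pole'' in place of ``logarithmic''.
\end{lem}
\begin{proof}
Take a Noether normalisation $R_0=\C[x_1,\dots,x_n]\subseteq R$ with $[K:\C(x)]\ge2$, and a primitive element $y$ of $K$ that is integral over $R_0$. Let $0\ne g\in R_0$ be a multiple of its discriminant such that $\alpha$ is regular where $g\neq0$. The hypersurface $X'=\Spec R_0[g^2y]$ is singular exactly where $g=0$. The form $d(g^2y)$ is a combination of the $dx_i$ with coefficients integral over $R_0$. Hence the criterion applies on $X'$.
\end{proof}

\subsection{The theorems of Campana and P\u aun}

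Let $(P,\Delta)$ be a projective snc pair, with rational coefficients $\Delta_G\in[0,1]$. For a polyvector $\vartheta$, with ordinary vanishing orders $\ord_G\vartheta$, put
$$K_\vartheta(\Delta):=\sum_G\bigl(\Delta_G\,A_\vartheta(v_G)-(1-\Delta_G)\ord_G\vartheta\bigr)\,G.$$
For reduced $\Delta$, this is minus the divisor of $\vartheta$ as a section of $\bigwedge^kT_P(-\log\Delta)$. In general it is the class of the rank one quotient that $\vartheta$ defines on the $k$th exterior power of the orbifold cotangent bundle.

\begin{fact}[{\cite[Thms.~1.1 and 1.3]{CP}}]\label{fact:CP}
\ \begin{enumerate}
\item A foliation $\sG$ on $P$ with $\mu_{\alpha,\min}(\sG)>0$ for some movable curve class $\alpha$ is algebraically integrable.
\item If $K_P+\Delta$ is pseudo-effective, then quotients of tensor powers of the orbifold cotangent bundle have non-negative degree on all movable classes. By \cite{BDPP}, every $K_\vartheta(\Delta)$ is then pseudo-effective.
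\end{enumerate}
\end{fact}

\begin{lem}\label{lem:psef}
Let $\Delta$ be reduced and let $\sO_P(L)\to\Omega^j_P(\log\Delta)$ be non-zero. If $c(K_P+\Delta)+L$ is pseudo-effective for some $c>0$, then so is $K_P+\Delta$.
\end{lem}
\begin{proof}
Let $H$ be ample and let $\lambda\ge0$ be minimal with $K_P+\Delta+\lambda H$ pseudo-effective. The map corresponds to a polyvector $\vartheta$ such that $K_P+\Delta-L-K_\vartheta(\Delta)$ is linearly equivalent to an effective divisor. For rational $\lambda'>\lambda$, take a general $H'\sim_\Q\lambda'H$ with small coefficients. By Fact~\ref{fact:CP}, the divisor $K_\vartheta(\Delta)+H'\ge K_\vartheta(\Delta+H')$ is pseudo-effective. Hence so are $K_P+\Delta+\lambda H-L$ and $(c+1)(K_P+\Delta)+\lambda H$. This forces $\lambda=0$.
\end{proof}

\section{Examples}

\begin{ex}[Extension on $X$ does not suffice]
Let $f(x,y,z)$ define a smooth plane curve of degree $d\ge2$, and let $\sF=\ker df$ on $X=\C^3\times\C$. This foliation has rank three. The leafwise $2$-form $\sigma=(dx\wedge dy\wedge dz)/df$ has $v_G(\sigma)=3-d$ along the blow-up $G$ of $\{0\}\times\C$. So logarithmic extension fails for $d\ge4$, where $\sF$ is not lc, although $X$ is smooth.
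\end{ex}

\begin{ex}[Transcendental leaves]
Let $\sG$ be a regular foliation on a projective manifold $Z$, with $K_\sG\sim_\Q-cL$ for an ample $L$ and $c\ge0$. Let $X$ be the cone over $(Z,L)$ and $\sF$ the preimage of $\sG$. The total space of $L^{-1}$ is a log resolution, and its zero section has log discrepancy $c$. So $\sF$ is lc. Theorem~\ref{thm:main} gives $H^0(Z,\Omega^p_\sG\otimes L^{-j})=0$ for $j>0$, which for $c=0$ is a case of \cite[Thm.~1.2]{CP}.

For instance, let $Z$ be the product of an abelian surface with a curve of genus two. Let $\sG$ be a transcendental linear foliation on the first factor, and let $L$ restrict to the class of a point on the second. Then $H^1(Z,L)\ne0$, so $X$ is not even Du~Bois.
\end{ex}

\part{PROOFS OF THE EXTENSION THEOREMS}

\section{Proof of Theorem~\ref{thm:alg}}\label{sec:alg}

We may assume that $X=\Spec R$. Let $\sigma$ be a section of $\Omega^{[p]}_\sF(\log\lfloor D\rfloor)$, and let $K'\subseteq\C(X)$ be the field of first integrals, of dimension $q=n-r$. The leafwise $r$-forms $\omega=\sigma\wedge df_I$ and $\omega=d\sigma\wedge df_J$, with $f_i\in R$, are sections of $K_\sF+\lfloor D\rfloor$. Their divisible powers are sections of multiples of $K_\sF+D$. Hence
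\begin{equation}\label{eq:top}
u(\omega)\ge A_{\sF,D}(u)\ge0\quad\text{for all divisorial $u$ centred on $X$.}
\end{equation}

\subsection{Extension with logarithmic poles}
Fix a divisorial valuation $v$ centred on $X$. Its restriction to $K'$ is trivial or divisorial. Let $t_1,\dots,t_q$ be log coordinates for the restriction, and put $\eta=d\log t_1\wedge\dots\wedge d\log t_q$. This form is closed, and $u(\eta)\ge0$ for all divisorial $u$. We have $v(\eta)=0$, because the $t_i$ have algebraically independent initial forms.

By \eqref{eq:basic} and \eqref{eq:top}, Lemma~\ref{lem:KS} applies to the ordinary form $\sigma\wedge\eta$. Therefore $v(\sigma)=v(\sigma\wedge\eta)\ge0$. In particular $\sigma$ has no pole along any invariant divisor.

\subsection{Absence of poles}
Let $G$ be a non-invariant divisor whose centre is not contained in the non-klt locus. Shrinking $X$, we may assume this locus empty. Recall that a divisor is non-invariant exactly if its valuation is trivial on $K'$.

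Let $t_1,\dots,t_q$ be any transcendence basis of $K'$, and put $\eta=dt_1\wedge\dots\wedge dt_q$. The forms $\omega\wedge\eta$ generate a finite $R$-module. On a resolution of $\Spec R[t]$ they have no pole along divisors dominating $\Spec\C[t]$, since $A_{\sF,D}>0$ there. Inverting some $0\ne g\in\C[t]$ removes the finitely many other polar divisors. By Lemma~\ref{lem:KS} for $R[t,1/g]$, the form $\sigma\wedge\eta$ has no pole along $G$. Since $\eta$ is regular and non-vanishing at the generic point of $G$, neither has $\sigma$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:red}

We deduce Theorem~\ref{thm:main} from the following statement, proved in Section~\ref{sec:max}.

\begin{prop}[Maximum principle]\label{prop:max}
Let $\sF$ be a foliation on a normal affine $n$-fold $\Spec R$, and let $B$ be a reduced divisor. Let $\tau$ generate $\det T_{\Spec R}$, let $\theta$ generate $\det\sF(-\log B)$, and let $\zeta\neq0$ be a section of $(\bigwedge^k\sF(-\log B))^{**}$. Let $a,b$ be rational numbers with $0<b<1<a+b$. Assume that
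\begin{equation}\label{eq:ineq}
A_\zeta\le aA_\tau+bA_\theta
\end{equation}
on all divisorial valuations centred on $\Spec R$, with equality at a divisorial valuation $w$ whose centre has codimension at least two. Then $A_\zeta(w)\le0$.
\end{prop}

\subsection{Preparation}

\begin{lem}[Locally free foliations]\label{lem:free}
Let $\xi_1,\dots,\xi_r$ be linearly independent vector fields on a variety $\Spec R$, whose $R$-span is closed under the bracket. Put $\theta=\xi_1\wedge\dots\wedge\xi_r$. If $A_\theta\ge0$ on all divisorial valuations centred on $\Spec R$, then the leafwise $1$-forms dual to the $\xi_i$ are logarithmic over $\Spec R$.
\end{lem}
\begin{proof}
Otherwise there are, after renumbering, a valuation $v=v_G$ and a derivation $\xi=\xi_1+\sum_{i\ge2}a_i\xi_i$ with $a_i\in\sO_v$ and $A_\xi(v)\le-1$. Consider
$$\Phi=\exp(s_2\xi_2)\cdots\exp(s_r\xi_r):R\to R[[s]].$$
Let $\tilde v$ be the Gauss extension of $v$ to $\sO_v[[s]]\otimes K$ with $\tilde v(s_i)=1/r$. Then $u=\tilde v\circ\Phi$ is a valuation centred on $\Spec R$.

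Let $D_1=\xi$ act on coefficients, and put $D_i=s_i\partial_{s_i}$ for $i\ge2$. Conjugation by $\exp(s_i\xi_i)$ preserves the $R[[s]]$-span of the $\xi_j$. Hence $D_i\circ\Phi=\sum_jM_{ij}\,\Phi\circ\xi_j$, where $\det M$ is $s_2\cdots s_r$ times a unit of $\sO_v[[s]]$. The operator $D_1$ raises $\tilde v$ by at least one, and the other $D_i$ do not lower it. Taking determinants gives $A_\theta(u)\le-1+(r-1)/r<0$.

Let $\partial_1,\dots,\partial_n$ be a basis of $\Der K$ that does not lower $v$, and let $\tau$ be an $n$-vector. The derivations $\partial_i\circ\Phi$ are independent, as one sees at $s=0$. So $\det(\partial_i\Phi f_j/\Phi f_j)=J\cdot\Phi(\tau(d\log f))$ with a fixed $J\neq0$, and $A_\tau(u)\le\tilde v(J)<\infty$. Lemma~\ref{lem:approx} now yields a divisorial valuation centred on $\Spec R$ with $A_\theta<0$, a contradiction.
\end{proof}

\begin{lem}[Poles of polyvectors]\label{lem:lift}
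Let $\vartheta$ be a regular $k$-vector on a normal affine variety $X$. Let $\varpi\ne0$ be an $m$-canonical form that is regular on $X_{\rm reg}$ and logarithmic over $X$. Then $A_\vartheta(v)\le v(\varpi)/m$ for all divisorial $v$ centred on $X$.
\end{lem}
\begin{proof}
A vector field lifts to a logarithmic vector field on the functorial resolution $(\widetilde X,\widetilde E)$, \cite[Cor.~4.7]{GKK}. For $k=1$ we thus have $A_\vartheta(v)\le A_{\widetilde X,\widetilde E}(v)\le v(\varpi)/m$.

In general, pass to a finite field extension containing $\Omega=\varpi^{1/m}$, and put $\alpha=\vartheta\ip\Omega$. For regular functions $f_i$ on $X$, the form $\alpha\wedge df_1\wedge\dots\wedge df_k=\pm\vartheta(df)\,\Omega$ is logarithmic. The form $\alpha\wedge df_2\wedge\dots\wedge df_k$ is the contraction of $\Omega$ with a regular vector field. By the case $k=1$ it is logarithmic, and so is its differential. Lemma~\ref{lem:KS} shows that $\alpha$ is logarithmic, which is the assertion by \eqref{eq:basic}.
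\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, a crepant model}

We may assume that $X$ is affine and that $m_0(K_\sF+D)\sim0$. Let $\sigma\ne0$ be a section of $\Omega^{[p]}_\sF(\log D)$. We show that $\sigma$ is logarithmic over $X$. This gives reflexivity when $E$ consists of the exceptional divisors and the strict transform of $D$. Any further components of $E$ serve only to verify Definition~\ref{def:res}, and are understood to be omitted from the sheaf in Theorem~\ref{thm:main}.

On the index-one cover $\widehat X\to X$, let $\theta$ generate $\det\sF(-\log D)$, and put $\zeta=\sigma\ip\theta$. Both are regular polyvectors, and
$$A_\theta=A_{\sF,D}\ge0,\qquad v(\sigma)=A_\theta(v)-A_\zeta(v).$$

Fix $\ell>m_0$ and put $c=1-1/\ell$. Give every $\pi$-exceptional divisor the coefficient $c$. The resulting pair on $Y$ is klt, so by \cite{BCHM} it has a minimal model $(X',cB')$ over $X$. Here $B'$ is the reduced exceptional divisor of $X'\to X$, and $K_{X'}+cB'$ is semiample. Write $A':=A_{X',cB'}>0$.

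Let $v$ be the valuation of a component of $B'$. There is a section $\varpi$ of some $m(K_{X'}+cB')$ with $v(\varpi)/m=1/\ell$. Lemma~\ref{lem:lift}, applied on $\widehat X$, bounds $A_\theta(v)$ and $A_\zeta(v)$ by $1/\ell$. Both numbers lie in $\frac1{m_0}\mathbb Z$, so
\begin{equation}\label{eq:crepant}
A_\theta(v)=0\quad\text{and}\quad A_\zeta(v)\le0.
\end{equation}
In particular, $\sigma$ is logarithmic along every prime divisor of $X'$.

\subsection{Proof of Theorem~\ref{thm:main}, an extremal divisor}

Let $E_i$ be the components of $E$. Call a function $\Psi$ on divisorial valuations centred on $X$ \emph{controlled} if
$$\Psi(v)\ge\sum_i\Psi(v_{E_i})\,v(E_i)\quad\text{for all }v.$$

\begin{claim}\label{claim:contr}
The functions $A_\theta$, $A'-A_\theta$ and $v\mapsto v(\sigma)$ are controlled.
\end{claim}
\begin{proof}
For $A_\theta$, the difference of the two sides is $A_{\sF_Y,E^{\rm n}}(v)\ge0$.

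On a local cover as in Definition~\ref{def:res}, expand $\sigma$ in the basis dual to a basis $\xi_1,\dots,\xi_r$ of $\sF_Y(-\log E)$. The divisors of the coefficients dominate the pull-back of $\sum v_{E_i}(\sigma)E_i$. The dual basis is logarithmic by Lemma~\ref{lem:free}. So $v(\sigma)$ is controlled.

Let $M$ be the pull-back of $K_{X'}+cB'$ to a common resolution $\mu:Y'\to Y$. It is $\mu$-nef, so $\mu^*\mu_*M\ge M$ by the negativity lemma. Since $K_Y+E-\mu_*M=\sum A'(v_{E_i})E_i$, we get
$$A'(v)-\sum A'(v_{E_i})\,v(E_i)\ge A_{Y,E}(v).$$
It remains to see that $A_{Y,E}\ge A_{\sF_Y,E^{\rm n}}$. Pass to a further index-one cover on which $K_Y+E$ has a generator $\Omega$. Then $(\xi_1\wedge\dots\wedge\xi_r)\ip\Omega$ is a reflexive logarithmic form on an lc pair. By \cite[Thm.~1.5]{GKKP} its order $A_{Y,E}(v)-A_{\sF_Y,E^{\rm n}}(v)$ is non-negative.
\end{proof}

Suppose that $\sigma$ is not logarithmic. By Claim~\ref{claim:contr}, $v_{E_i}(\sigma)<0$ for some $i$. For small rational $\delta>0$, the function $A'-\delta A_\theta$ is positive on all $E_i$. Let $t$ be the largest number such that
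$$\Psi(v):=A'(v)-\delta A_\theta(v)+t\,v(\sigma)$$
is non-negative on all $E_i$. As $\delta\to0$, the number $t$ has a positive limit, so we may assume $\delta<\min(t,1)$. Then $\Psi$ is a positive combination of the functions in Claim~\ref{claim:contr}, so $\Psi\ge0$ everywhere. It vanishes at some $w=v_{E_i}$ with $w(\sigma)<0$. The centre of $w$ on $X'$ has codimension at least two, and $A_\zeta(w)=A_\theta(w)-w(\sigma)>0$.

\subsection{Proof of Theorem~\ref{thm:main}, end of proof}

Shrink $X'$ to an affine neighbourhood of the generic point of that centre, on which some $m(K_{X'}+cB')$ has a generator $\varpi$. Let $\Spec R$ be its normalisation in $\C(\widehat X)(\varpi^{1/m})$. By \eqref{eq:crepant}, $\C(\widehat X)$ is unramified in codimension one over $X'$. So $\Spec R\to X'$ ramifies in codimension one only along $B'$, with index $\ell$.

Consequently the $n$-vector $\tau$ dual to $\varpi^{1/m}$ generates $\det T_{\Spec R}$, and $A_\tau=A'$. Let $B$ be the reduced preimage of $B'$ and of the strict transform of $D$. By \eqref{eq:crepant}, $\theta$ and $\zeta$ are as in Proposition~\ref{prop:max}. The inequality $\Psi\ge0$ is \eqref{eq:ineq} with $a=1/t$ and $b=1-\delta/t$, and equality holds at any extension of $w$. Hence $A_\zeta(w)\le0$, a contradiction. \qed

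\section{Proof of Proposition~\ref{prop:max}}\label{sec:max}

The case $k=0$ is trivial. Let $k\ge1$, and assume that $A_\zeta(w)>0$. We will construct an element of negative degree that is integral over the graded ring $S$ of $w$. Since $S$ need not be Noetherian, we first find valuations that can replace its height one primes.

\subsection{Passage to the graded ring}

Normalise $w=v_W$, where $W$ is a smooth divisor on a projective resolution. Let $\mathfrak p$ be the centre of $w$ and $\kk$ its residue field. The fibre $W_\kk$ is smooth and projective over $\kk$, of positive dimension. Write $f_0$ for the initial form of $f\in K^*$, and $e$ for that of a uniformiser. Then
$$S:=\operatorname{gr}_wR_{\mathfrak p}=\bigoplus_{m\ge0}V_me^m\subset K_0:=\C(W)(e),\qquad V_m\subseteq H^0(W_\kk,mH_W)$$
for some effective ample divisor $H_W$. Every homogeneous element of $K_0$ is a quotient of homogeneous elements of $S$. The grading defines an action of $\Gm$.

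Restriction to $W$ identifies logarithmic vector fields with derivations of $K_0$ of degree zero. Thus every polyvector $\vartheta$ has an initial form $\vartheta_0$, a polyvector on $K_0$ of degree $-A_\vartheta(w)$. If $\vartheta$ is regular, then $\vartheta_0(dS,\dots,dS)\subseteq S$. The initial forms of the vector fields in $\sF$ span a foliation $\sF_0$ of rank $r$. Its determinant is spanned by $\theta_0$, and $\zeta_0\in\bigwedge^k\sF_0$.

\begin{claim}\label{claim:slope}
We have $A_{\zeta_0}(u)\le aA_{\tau_0}(u)+bA_{\theta_0}(u)$ for every homogeneous divisorial valuation $u$ of $K_0$ that is trivial on $\kk$.
\end{claim}
\begin{proof}
Since \eqref{eq:ineq} is an equality at $w$, adding a multiple of the degree to $u$ changes both sides by the same amount. So we may assume that $u$ is non-trivial on $\C(W)$. After blowing up, its centre on $W$ is a component of $W\cap W'$ on an snc model. Let $x_1,x_2$ be equations of $W,W'$. We may assume that $u(x_{1,0})=0$ and $u(x_{2,0})=1$.

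Let $w_\eps$ be the monomial valuation with weights $(1,\eps)$. For each $f$ and small $\eps$ we have $w_\eps(f)=w(f)+\eps\,u(f_0)$. Computing in log coordinates gives $A_\vartheta(w_\eps)=A_\vartheta(w)+\eps A_{\vartheta_0}(u)$. Now apply \eqref{eq:ineq} to $w_\eps$, with $\eps$ rational.
\end{proof}

Put $P_0=W_\kk\times\mathbb P^1$, with coordinate $e$ on $\mathbb P^1$, and fix an invariant effective very ample divisor $H$ on it. The initial forms of regular vector fields span $\Der_\C K_0$. Choose an invariant affine open subset of $W_\kk\times\Gm$ on which $n$ of them form a basis, and which avoids $H_W$, $H$ and the divisors of $\tau_0,\theta_0,\zeta_0$. Its coordinate ring contains $S$. Let $h\in S$ be a homogeneous common denominator, of positive degree, for generators of this ring. Then $U:=\Spec S[1/h]$ is an open subset of the chosen set.

\subsection{Peak valuations}

Let $\cM$ be the set of functions $u$ from the homogeneous elements of $S[1/h]$ to $\mathbb R\cup\{\infty\}$ that satisfy the axioms of a valuation, with $u\ge0$ on $S$ and $u(h)=1$. Non-zero elements may have infinite value. The set $\cM$ is compact for pointwise convergence. Put $\lambda(f)=\min_{u\in\cM}u(f)$. Then
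\begin{equation}\label{eq:int}
\lambda(f)>0\ \Longrightarrow\ f\text{ is integral over }S.
\end{equation}
Indeed, otherwise some Krull valuation $\nu\ge0$ on $S$ has $\nu(f)<0$, and hence $\nu(h)>0$. The formula $u(g)=\sup\{i/j: j>0,\ j\nu(g)\ge i\nu(h)\}$ then defines $u\in\cM$ with $u(f)\le0$.

Call a non-empty closed set $Q\subseteq\cM$ a \emph{peak set} if, for every open $O\supseteq Q$ and all $\eps,C>0$, there is a homogeneous $f$ with $\lambda(f)<\infty$ and
$$u(f)\le\lambda(f)+\eps\ \text{ on }Q,\qquad u(f)\ge\lambda(f)+C\ \text{ outside }O.$$
A \emph{peak point} is a peak set with one element.

\begin{claim}\label{claim:peak}
If $\lambda(g)<\infty$, then $\lambda(g)=u(g)$ for some peak point $u$.
\end{claim}
\begin{proof}
Let $Q$ be a peak set, such as $\cM$, with $\mu=\min_Qu(g)<\infty$. We show that $Q'=\{u\in Q:u(g)=\mu\}$ is a peak set. Given $O'\supseteq Q'$, $\eps$ and $C$, choose $N$ with $N(u(g)-\mu)>C+\eps$ on $Q\setminus O'$. Let $O$ be the open set of those $u$ with $N(u(g)-\mu)>-\eps$ that lie in $O'$ or satisfy $N(u(g)-\mu)>C+\eps$. Choose $f$ for $Q$, $O$, $\eps$ and a very large constant. Then $u(fg^N)-\lambda(f)-N\mu$ is at least $-\eps$ everywhere, at most $\eps$ on $Q'$, and at least $C+\eps$ outside $O'$.

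By compactness, the intersection of a chain of peak sets is a peak set. So the set $\{u(g)=\lambda(g)\}$ contains a minimal peak set. By the first paragraph, every element has constant value on it, so it is a point.
\end{proof}

\begin{claim}\label{claim:E}
A peak point $u$ is a homogeneous valuation of $K_0$. Let $g_1,\dots,g_l\in K_0$ be homogeneous with $u(g_i)\ge0$, and let $\eps>0$. Then there are arbitrarily large $N$ and homogeneous $f\ne0$ with
$$u(f)\le\eps N\quad\text{and}\quad fg^{\mathbf a}\in S\ \text{ for all }|\mathbf a|\le N.$$
\end{claim}
\begin{proof}
Let $\xi$ be a homogeneous derivation that preserves $S$. By Gauss' lemma for $\exp(sh\xi)$, the function $u'(f)=\inf_ju((h\xi)^jf)$ belongs to $\cM$. We have $u'\le u$, so $u'=u$ by the peak property. The ideal of $S[1/h]$ generated by the elements of infinite value is therefore stable under all derivations. As it is proper, it is zero.

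Write $g_i=a_i/a_0$ with $a_i\in S[1/h]$ homogeneous. Apply the peak property to the open set where all $a_i$ have value greater than $u(a_0)-\eps$. We obtain $f'$ such that the elements $F_i=f'a_i$ satisfy $\lambda(F_i)\ge u(F_0)-2\eps$.

Choose a fraction $i/j$ strictly between $u(F_0)-3\eps$ and $u(F_0)-2\eps$. By \eqref{eq:int}, the elements $h^{-i}F^{\mathbf a}$ with $|\mathbf a|=j$ are integral over a finitely generated graded subalgebra of $S$ with fraction field $K_0$. Let $c\ne0$ be a homogeneous element of its conductor. For $N=jt$, the element $f=c\,h^{-it}F_0^N$ has the required multiples in $S$, and $u(f)\le u(c)+3\eps N$.
\end{proof}

\subsection{Wronskians}

\begin{claim}\label{claim:wr}
Let $u$ be a peak point. If its value group is dense, then $A_{\theta_0}(u)\le0$ and $A_{\tau_0}(u)\le0$. Otherwise $u=\gamma v_G$ is divisorial, with $0<\gamma\le1$, $A_{\theta_0}(v_G)\le1$ and $A_{\tau_0}(v_G)\le1$.
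\end{claim}
\begin{proof}
Choose $y_1,\dots,y_r\in K$ with $\theta(dy)\ne0$, and let $\partial_1,\dots,\partial_r$ be the dual basis of $\sF$. These derivations commute. For $M=\binom{N+r}{r}$ put
$$\Wr(f_1,\dots,f_M)=\theta(dy)^{MN/(r+1)}\det\bigl(\partial^{\mathbf a}f_j/\mathbf a!\bigr)_{|\mathbf a|\le N}.$$
By the chain rule, this does not depend on $y$. Where $\Spec R$ and $\sF$ are smooth we can take $y$ to be coordinates along the leaves. By normality, $\Wr$ therefore maps $R^M$ to $R$.

If we choose $y$ to compute $A_\theta(w)$, then the $y_i\partial_i$ do not lower $w$, and we can pass to initial forms. So the Wronskian $\Wr_0$ of $(\sF_0,\theta_0)$ maps $S^M$ to $S$. For homogeneous $g_1,\dots,g_r\in\sO_u$ with $\theta_0(dg)\neq0$, and $f$ as in Claim~\ref{claim:E},
$$\Wr_0\bigl((fg^{\mathbf a})_{|\mathbf a|\le N}\bigr)=\pm f^M\,\theta_0(dg)^{MN/(r+1)}\in S.$$
Hence $u(\theta_0(dg))\ge-(r+1)\eps$ for every $\eps$, that is, $u(\theta_0(dg))\ge0$. The same argument applies to $\tau_0$.

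If the value group is dense, the group of non-zero homogeneous elements is generated by elements of arbitrarily small non-negative value. If it is discrete, that group is generated by units and one uniformiser. This gives the stated bounds.

In the discrete case, blow up the centre of $u$ repeatedly. As long as the centre is not a divisor, the value of $\tau_0(dx_1,\dots,dx_n)$ on local coordinates drops by at least $\gamma$ at each step. This value is bounded below by $-A_{\tau_0}(u)$, so $u$ is divisorial.
\end{proof}

\subsection{Transversal divisors}

Call a prime divisor $G$ \emph{transversal} if $v_G$ is proportional to a peak point and $A_{\zeta_0}(v_G)>0$.

\begin{claim}\label{claim:trans}
If $G$ is transversal, then $\ord_G\tau_0=\ord_G\theta_0=\ord_G\zeta_0=0$.
\end{claim}
\begin{proof}
Put $u=v_G$. Since $A_{\zeta_0}(u)\ge1$ and $b<1$, Claims~\ref{claim:slope} and \ref{claim:wr} force $A_{\tau_0}(u)=1$. This means $\ord_G\tau_0=0$. We now use a vanishing theorem to find local coordinates at $G$ inside $S$.

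\emph{Step 1: setup.} Choose $g_1,\dots,g_l\in\sO_u\cap\C(W)$ whose residues generate the residue field of $u|_{\C(W)}$ over $\kk$, with $g_1$ transcendental over $\kk$. Take $f$ and $N$ as in Claim~\ref{claim:E}. Multiplying $f$ by $h$, we may assume that $1\le j:=u(f)\le\eps N$. Put $d=\deg f$. Since $f$ and $fg_1^N$ both lie in $V_de^d$, we have $d\ge c_0N$, with $c_0>0$ independent of $\eps$. Thus $d/j\ge c_0/\eps$. In particular $u$ is not a multiple of the degree.

So $\vv(F):=(w(F),u(F_0))$ is a valuation of rank two on $K$. Its value group $\Lambda\subseteq\mathbb Z^2$ has finite index and surjects onto the second factor. Let $\mathfrak b\subset R_{\mathfrak p}$ be generated by lifts of $f,fg_1^N,\dots,fg_l^N$. Let $\tilde h$ lift $h$, and write $\vv(\tilde h)=(d_h,j_h)$.

Choose a log resolution $Y_1\to\Spec R_{\mathfrak p}$ of $\mathfrak b\tilde h$ with an effective exceptional anti-ample divisor $C$. We may assume that $(1:g_1:\dots:g_l)$ is a morphism on $W$, and that the centre of $\vv$ is a component $T$ of $W\cap W'$, with $W'$ exceptional. With $K_{Y_1}=-\Div\tau$ we have $\vv(K_{Y_1}+W+W')=(A_\tau(w),1)$.

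\emph{Step 2: choice of a boundary.} Fix $i\in\{0,1\}$. We look for $(m,i)\in\Lambda$ with $m>0$, and for positive rational $c_1,c_2,c_3$ with $c_1j\ge1/4$, such that
$$\Gamma=c_1\Div\mathfrak b+c_2\Div\tilde h+c_3C\quad\text{satisfies}\quad\vv(\Gamma)=(m+A_\tau(w),\,i+1).$$
First take $c_3=0$ and $c_2=(i+1-c_1j)/j_h$. As $c_1j$ runs through $[1/3,2/3]$, the first coordinate of $\vv(\Gamma)$ sweeps out an interval of length $(d/j-d_h/j_h)/3$. For small $\eps$ this is long enough to contain a suitable value. Then take $c_3$ very small and adjust $c_1,c_2$.

The divisor $-\Gamma$ is ample. Since $\vv(\Gamma)\in\Lambda$, its coefficients along $W$ and $W'$ are integers.

\emph{Step 3: lifting sections.} Put $L=K_{Y_1}+W+W'+\lceil-\Gamma\rceil$. Its positive part is exceptional, so $H^0(Y_1,L)\subseteq R_{\mathfrak p}$. Kawamata--Viehweg vanishing gives $H^1(Y_1,L-W)=0$ and $H^1(W,(L-W')|_W)=0$. Hence $H^0(Y_1,L)\to H^0(T,L|_T)$ is surjective.

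Let $M_T$ be the pull-back of $\sO(1)$ to $T$ under $(1:g_1:\dots:g_l)$. It is nef and big, and $-\Div\mathfrak b|_T\sim NM_T$. For small $\eps$ we have $c_1N\ge1/(4\eps)>n+1$. By vanishing, $h^0(L|_T+sM_T)$ is then a non-zero polynomial in $s\ge-n-1$, of degree at most $n$. It is non-zero at some negative $s$, so $h^0(L|_T-M_T)\ne0$.

We obtain $F_0,\dots,F_l\in H^0(Y_1,L)$ with $\vv(F_0)=(m,i)$, such that the ratios $F_\iota/F_0$ restrict on $T$ to the residues of the $g_\iota$. The case $i=0$, with $m>0$, shows that the residue field of $u$ is algebraic over the image of $S$. The case $i=1$ gives a uniformiser in $S$. So $dS$ generates $\Omega^1_{\sO_u}$.

\emph{Step 4: conclusion.} It follows that $\zeta_0$ is regular along $G$. Since $A_{\zeta_0}(u)\ge1$, we get $\ord_G\zeta_0=0$. Moreover, $\zeta_0(dx_1,\dots,dx_k)$ is a unit for some homogeneous $x_\iota\in S$ with $x_1$ a uniformiser.

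Contract $\zeta$ with the differentials of lifts of $x_2,\dots,x_k$. This gives a section $\xi$ of $\sF(-\log B)$ over $R_{\mathfrak p}$, whose initial form $\xi_0$ is regular along $G$ and transverse to it. As $\sF(-\log B)$ is closed under the bracket, $\Lie_\xi\theta\in R_{\mathfrak p}\theta$. Hence $\Lie_{\xi_0}\theta_0\in S\theta_0$. If $\ord_G\theta_0$ were non-zero, $\Lie_{\xi_0}$ would lower it by one. So it is zero.
\end{proof}

\subsection{Pseudo-effectivity}\label{ssec:psef}

\begin{claim}\label{claim:psef}
Let $P\to P_0$ be an equivariant projective birational morphism, isomorphic over $U$, with $P$ smooth and $P\setminus U$ an snc divisor. Let $\Delta$ be the sum of the components of $P\setminus U$ that are not transversal. Then $K_{\zeta_0}(\Delta)$ is pseudo-effective.
\end{claim}
\begin{proof}
Realise $(P,\Delta)$ as the generic fibre of a projective snc pair $(\overline P,\Delta)$ over a projective manifold $Z$ with $\C(Z)=\kk$, equivariantly. Suppose that the claim fails. Then $K_{\zeta_0}(\Delta)$ plus a small ample divisor does not become pseudo-effective after adding any pull-back from $Z$. By \cite{BDPP} and compactness, there is a movable class $\alpha$ on $\overline P$, of degree zero on pull-backs from $Z$, with $K_{\zeta_0}(\Delta)\cdot\alpha<0$.

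The line bundle $\sO(-K_{\zeta_0}(\Delta))$ embeds in $(\bigwedge^k\sF_0(-\log\Delta))^{**}$. So the maximal destabilising subsheaf $\sH\subseteq\sF_0(-\log\Delta)$ has positive slope; see \cite[Sect.~2]{CP} for slopes of tensor products. Comparing slopes shows that $\sH$ is closed under the bracket and maps to zero in the pull-back of $T_Z$. It is $\Gm$-invariant, by uniqueness. Its saturation $\sG\subseteq T_{\overline P}$ has positive minimal slope, so it is algebraically integrable by Fact~\ref{fact:CP}.

Choose an equivariant log resolution $P'\to\overline P$ on which $\sG$ is induced by a fibration $\varphi$. Let $\Delta'$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. Consider
$$\Theta=aK_{\tau_0}(\Delta')+bK_{\theta_0}(\Delta')-K_{\zeta_0}(\Delta').$$
Let $G$ be a prime divisor of $P'$ that dominates $Z$. If $G\subseteq\Delta'$, its coefficient in $\Theta$ is non-negative by Claim~\ref{claim:slope}. Otherwise $G$ meets $U$ or is transversal, and its coefficient is zero by the choice of $U$ or by Claim~\ref{claim:trans}. So $\Theta$ is effective on a general fibre $(F,\Delta_F)$ of $\varphi$.

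Since $\sF_0$ is a foliation containing $\sG$, it is the preimage of a foliation on the base of $\varphi$. Therefore
$$K_{\theta_0}(\Delta')|_F\sim K_F+\Delta_F\sim K_{\tau_0}(\Delta')|_F.$$
The divisor $L=K_{\tau_0}(\Delta')-K_{\zeta_0}(\Delta')$ defines a line subsheaf of $\Omega^{n-k}_{P'}(\log\Delta')$. Filtering by forms from the base, we get a non-zero map $\sO_F(L)\to\Omega^j_F(\log\Delta_F)$ for some $j$. Now
$$\Theta|_F\sim_\Q(a+b-1)(K_F+\Delta_F)+L|_F,$$
so $K_F+\Delta_F$ is pseudo-effective by Lemma~\ref{lem:psef}.

Hence $K_{P'}+\Delta'+H'+H''$ is big, where $H'$ is an arbitrarily small ample $\Q$-divisor and $H''$ is the pull-back under $\varphi$ of a sufficiently ample divisor. Choose both general, with small coefficients. Apply Fact~\ref{fact:CP} to a polyvector $\vartheta$ spanning $\det\sG$. The components of $H''$ are $\sG$-invariant and do not contribute. Letting $H'\to0$, we find that $K_\vartheta(\Delta')$ is pseudo-effective. So is its push-forward $-\det\sH$, which contradicts the positive slope of $\sH$.
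\end{proof}

\subsection{Completion of the proof}

A \emph{boundary divisor} is a $\Gm$-invariant prime divisor over $P_0$ with centre outside $U$. For such $G$, put $z(G)=0$ if $G$ is transversal, and $z(G)=A_{\zeta_0}(v_G)$ otherwise. In both cases $z(G)\le A_{\zeta_0}(v_G)$.

\begin{claim}\label{claim:nu}
For every $m\ge1$ there is a non-zero homogeneous $\nu\in S[1/h]$ such that, for all boundary divisors $G$,
\begin{equation}\label{eq:nu}
v_G(\nu)\ge-m\,z(G)-A_{\tau_0}(v_G)-(n+2)\,v_G(H).
\end{equation}
\end{claim}
\begin{proof}
Put $L_0=\sum_{G\subset P_0\setminus U}z(G)G$ and $K_{P_0}=-\Div\tau_0$. Given finitely many boundary divisors, choose $P$ as in Claim~\ref{claim:psef} containing them. Then $K_{\zeta_0}(\Delta)=\sum z(G)G$. The sum of $mK_{\zeta_0}(\Delta)$ and the pull-back of $H$ is big. Pushing forward an effective representative gives $\Gamma_0\sim_\Q mL_0+H$ on $P_0$, with
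$$v_G(\Gamma_0)\ge m\,v_G(L_0)-m\,z(G)\quad\text{for the given }G.$$

By Nadel vanishing and Castelnuovo--Mumford regularity, \cite[Sect.~9.4]{Laz}, the sheaf $\sO(K_{P_0}+mL_0+(n+2)H)\otimes\mathcal J(\Gamma_0)$ is globally generated. Its sections satisfy \eqref{eq:nu} for the given $G$, because $A_{\tau_0}(v_G)=A_{P_0,0}(v_G)+v_G(K_{P_0})$.

Each condition \eqref{eq:nu} defines a $\Gm$-stable subspace of the finite-dimensional space $H^0(P_0,K_{P_0}+mL_0+(n+2)H)\subset S[1/h]$. All finite intersections of these subspaces are non-zero, so their total intersection is non-zero. It contains a homogeneous element.
\end{proof}

The divisor $\{e=\infty\}$ has valuation $-\deg$ and is not transversal. For it, \eqref{eq:nu} reads
$$\deg\nu\le-m\,A_\zeta(w)+C_1,$$
with $C_1$ independent of $m$.

Choose $C_2$ with $H^0(P_0,H)\subseteq h^{-C_2}S$. Then $u(H)\le C_2$ for every peak point $u$. If $u=\gamma v_G$ is divisorial, then $z(G)\le0$, and \eqref{eq:nu} and Claim~\ref{claim:wr} give
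$$u(\nu)\ge-1-(n+2)C_2.$$
If $u$ has dense value group, Claim~\ref{claim:wr} and Lemma~\ref{lem:approx} approximate it by multiples of boundary divisors on which $A_{\tau_0}$ and $A_{\theta_0}$ are at most $\eps$. By Claim~\ref{claim:slope}, $A_{\zeta_0}$ is at most $(a+b)\eps$ on them. Passing to the limit in \eqref{eq:nu} gives the same bound for $u(\nu)$.

So $g=\nu\,h^{(n+2)C_2+2}$ has positive value at every peak point. By Claim~\ref{claim:peak} and \eqref{eq:int}, it is integral over $S$. But $\deg g<0$ for large $m$, which is impossible. This proves Proposition~\ref{prop:max}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
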